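\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\apmd}{\operatorname{ap\,md}}
\newcommand{\Area}{\operatorname{Area}_{ht}}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\title{The Weyl law for metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Weyl law for the volume spectrum of every closed metric surface of finite Hausdorff $2$-measure. The limit is given by the Holmes--Thompson area of a weakly quasiconformal parametrization. We deduce on which surfaces the classical law holds, and we characterize the Ahlfors regular spheres with the Sobolev-to-Lipschitz property by a rigidity property of their spectrum.
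\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main result}
The widths $\omega_1\le\omega_2\le\dots$ of a closed Riemannian surface $M$ form a nonlinear spectrum for the length functional \cite{Gr,Gu}. Liokumovich, Marques and Neves \cite{LMN} proved that they obey a Weyl law, and Chodosh and Mantoulidis \cite{CM} found its constant:
\begin{equation}\label{eq:classical}
\lim_{p\to\infty}\frac{\omega_p(M)^2}{p}=\pi\,\Ha^2(M).
\end{equation}
The widths make sense on any \emph{closed metric surface}, by which we mean a metric space $X$, homeomorphic to a closed connected $2$-manifold, with $\Ha^2(X)<\infty$. Let $\mathcal S(X)$ be the space of Borel subsets of $X$ modulo null sets, with the metric $\Ha^2(A\triangle B)$. For $A\in\mathcal S(X)$ put
\[
\Len(A):=\inf\Big\{\liminf_{j\to\infty}\Ha^1(\partial A_j):\ A_j\subset X\text{ Borel},\ \Ha^2(A_j\triangle A)\to0\Big\}.
\]
A \emph{symmetric complex} is a finite simplicial complex $K$ with a free simplicial involution $t\mapsto -t$. Let $\lambda_K\in H^1(K/\pm;\Z_2)$ be the class of the double cover.

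\begin{definition}
A \textbf{$p$-sweepout} of $X$ is a continuous map $\Phi:K\to\mathcal S(X)$ on a symmetric complex with $\lambda_K^p\neq0$, such that $\Phi(-t)=X\setminus\Phi(t)$. The \textbf{$p$-width} of $X$ is $\omega_p(X):=\inf_\Phi\sup_t\Len(\Phi(t))$.
\end{definition}

On a Riemannian surface $\Len$ is the perimeter, and this is the usual definition without the technical condition on concentration of mass.

By the uniformization theorem of Ntalampekos--Romney \cite{NR26}, see also \cite{NR23,MW}, every closed metric surface has a weakly quasiconformal parametrization $u:M\to X$ by a smooth surface. Its approximate metric differential $\apmd u$ is a measurable Finsler structure on $M$. If $B_z^*\subset T_z^*M$ is the dual unit ball of $\apmd_zu$, the Holmes--Thompson area of $u$ is
\[
\Area(u):=\frac1\pi\int_M|B_z^*|\,dz .
\]

\begin{theorem}\label{thm:main}
Let $X$ be a closed metric surface and $u:M\to X$ a weakly quasiconformal parametrization. Then
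\[
\lim_{p\to\infty}\frac{\omega_p(X)^2}{p}=\pi\,\Area(u).
\]
\end{theorem}

Nothing is assumed beyond finiteness of the area. The surface need not be a length space, doubling or rectifiable, it need not support a Poincar\'e inequality, and $u$ need not be injective.

Creutz and Soultanis \cite{CS} studied how much of the geometry of a metric sphere is recorded by $\apmd u$. Distances are not, because a null set of curves can be shortened without changing $\apmd u$. The same curves are available to a sweepout, and there may be such curves at every place and scale. Theorem~\ref{thm:main} says that they nevertheless have no effect on the spectrum to leading order.

\subsection{Euclidean tangents and maximal spheres}
Our first application determines the range of validity of \eqref{eq:classical}.

\begin{corollary}\label{cor:euclid}
For every closed metric surface,
\[
0<\lim_{p\to\infty}\frac{\omega_p(X)^2}{p}\le\pi\,\Ha^2(X).
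\]
Equality holds on the right if and only if $u$ has Lusin's property $(N)$ and $\apmd u$ is Euclidean or zero almost everywhere. If $X$ is a length space, equality holds if and only if $X$ is countably $2$-rectifiable with Euclidean approximate tangents almost everywhere.
\end{corollary}

Call a metric $2$-sphere \emph{regular} if it is Ahlfors $2$-regular and linearly locally connected. Two regular spheres are \emph{analytically equivalent} if they have energy minimizing parametrizations with the same approximate metric differential. By \cite[Theorem~1.2]{CS} each class has a maximal member. It is the only member with the Sobolev-to-Lipschitz property, which asks that Sobolev functions with weak upper gradient $1$ have $1$-Lipschitz representatives. The spectrum gives a further characterization.

\begin{corollary}\label{cor:max}
Analytically equivalent regular spheres $Y,Z$ satisfy $\omega_p(Y)/\omega_p(Z)\to1$. A regular sphere $Z$ has the Sobolev-to-Lipschitz property if and only if every $1$-Lipschitz homeomorphism $Y\to Z$ from a regular sphere with $\omega_p(Y)/\omega_p(Z)\to1$ is an isometry.
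\end{corollary}

\subsection{Earlier work and the method of proof}
The closest results concern smooth spaces. Besides \cite{LMN,CM}, De Rosa and Halavati \cite{DH} proved a Weyl law for anisotropic integrands on smooth manifolds. Sun \cite{Sun} computed the widths of flat tori by a lattice formula; compare Hutchings' formula for the ECH capacities of tori \cite{Hu}. In view of these papers the value of the limit for a smooth Finsler surface is to be expected. The point of Theorem~\ref{thm:main} is that it holds with no regularity at all. On metric surfaces, sharp systolic inequalities were recently obtained by Ikonen, Marti and Vikman \cite{IMV}. We do not treat surfaces of infinite area or higher dimensions.

The theorem does not follow from the smooth case by approximation. The polyhedral approximations of \cite{NR26} do not preserve area in general, and the limit $p\to\infty$ has to be taken first. Nor are there almost isometric charts. The map $u$ is almost linear only outside a small set, and the whole length of a cycle can lie in that set. Our proof is direct and uses none of the results above on widths.

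For the lower bound we show that a family of sets has small topological complexity if each member changes sign only a few times along some system of test loops. This is a count of lattice points, in the spirit of \cite{Sun,Hu}. The test loops come from a Crofton inequality with sharp constant, valid for every periodic planar continuum of locally finite length. It rests on the cyclic order of distance functions, an idea we take from Ivanov \cite{Iv}.

For the upper bound we start from zero sets of trigonometric polynomials, whose length is estimated by Crofton's formula as in \cite{CM,Sun}. We move them onto a finite graph along which $u$ is well behaved, much as in Guth's bend-and-cancel argument \cite{Gu}. The transitions between different positions are made by repeated subdivision, as in \cite{GL}.

\subsection{Organization}
Section~\ref{sec:prelim} collects preliminaries. The topological estimate is proved in Section~\ref{sec:loops} and the Crofton inequality in Section~\ref{sec:crofton}. They are combined in Section~\ref{sec:lower} to give the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:upper} contains the upper bound and Section~\ref{sec:appl} the proofs of the corollaries.

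\section{Preliminaries}\label{sec:prelim}
We write $\T=\R^2/\Z^2$. The dual unit ball of a norm $\|\cdot\|$ on $\R^2$ is $B^*$, its area is $|B^*|$, and $v^\perp$ is the rotation of $v$ by a right angle. For a seminorm $s$ we put $|s|=\max_{|v|=1}s(v)$. The letter $C$ denotes constants that may change from line to line.

\subsubsection*{Uniformization}
We use \cite[Theorem~1.3]{NR26} together with the properties of weakly quasiconformal maps in \cite[Theorem~1.4 and Remark~7.2]{NR23} and \cite{NR26}.

\begin{theorem}\label{thm:NR}
For every closed metric surface $X$ there are a closed Riemannian surface $M$ and a weakly quasiconformal map $u:M\to X$. Such a map is continuous and surjective and belongs to $N^{1,2}(M;X)$. With $s_z:=\apmd_zu$, it has the following properties.
\begin{itemize}
\item[(1)] The fibres of $u$ are connected, and $u$ is a uniform limit of homeomorphisms.
\item[(2)] $\Ha^2$-almost every point of $X$ has exactly one preimage.
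\item[(3)] $\int_{u^{-1}(F)}|s|^2\le C\,\Ha^2(F)$ for all Borel sets $F\subset X$.
\end{itemize}
\end{theorem}

We fix $u$ and $s$ from now on. By (1), preimages of continua are continua, and $\partial u(q)\subset u(\partial q)$ for every closed set $q\subset M$.

In a chart, almost every $z$ is a density point of a measurable set $G$ such that
\begin{equation}\label{eq:apmd}
d(u(y),u(y'))=s_z(y-y')+o(|y-z|+|y'-z|),\qquad y,y'\in G;
\end{equation}
see \cite[Proposition~4.3]{LW17}. A curve $\gamma$ is \emph{good} if every subarc of $u\circ\gamma$ has length $\int s(\gamma')<\infty$. By \cite[Lemma~3.1]{LW18}, almost every translate of a segment and almost every circle with a given centre is good.

Let $G_t$ be the square grid of mesh $t$. If $g\in L^1(\R^2)$, then
\begin{equation}\label{eq:grid}
t\int_{G_t+t\theta}g\,d\Ha^1\longrightarrow2\int g\qquad(t\to0)
\end{equation}
in $L^1$ as a function of $\theta\in[0,1]^2$. This is clear for continuous $g$ with compact support and follows in general by density.

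\subsubsection*{Continua of finite length}
A continuum $E$ with $\Ha^1(E)<\infty$ is a Lipschitz image of $[0,1]$; see \cite[Section~4.4]{AT}. The parametrization is also Lipschitz for the intrinsic metric of $E$. Hence the intrinsic metric is compact and induces the topology of $E$.

\subsubsection*{Genus}
The genus $\gamma(K)$ of a symmetric complex is the least $k$ for which there is an odd continuous map $K\to\R^k\setminus\{0\}$. If $\lambda_K^p\ne0$, then $\gamma(K)\ge p+1$. If every vertex of $K$ lies in one of the invariant full subcomplexes $K_j$, then taking joins gives
\begin{equation}\label{eq:join}
\gamma(K)\le\sum_j\gamma(K_j).
\end{equation}
Every symmetric complex has arbitrarily fine invariant subdivisions with uniformly bounded vertex degrees, namely the edgewise subdivisions \cite{EG} of its barycentric subdivision.

\section{Coloured loops in the torus}\label{sec:loops}

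\begin{proposition}\label{prop:loops}
Let $K$ be a symmetric complex and let $w_1,\dots,w_m\in\Z^2$ span $\R^2$. Suppose that for each vertex $v$ of $K$ we are given closed polygonal curves $\sigma_{v,k}$ in $\T$ of class $\pm w_k$, and a function $c_v:\bigcup_k\sigma_{v,k}\to\{\pm1\}$, such that
\begin{itemize}
\item[(1)] $\sigma_{-v,k}=\sigma_{v,k}$ and $c_{-v}=-c_v$;
\item[(2)] if $v,v'$ are adjacent, then $c_v=c_{v'}$ wherever both are defined;
\item[(3)] $c_v$ changes sign at most $N_{v,k}$ times along $\sigma_{v,k}$.
\end{itemize}
Then $\gamma(K)\le1+q$, where
\[
q:=\max_v\#\{z\in\Z^2:\ 2|z\cdot w_k|\le N_{v,k}\text{ for all }k\}.
\]
\end{proposition}

\begin{proof}
Triangulate $\T$ so that all the curves are edge paths. For a simplex $\tau$ of $K$, the functions $c_v$ with $v\in\tau$ combine to a partial colouring $c_\tau$ of the vertices of $\T$. Let $P_\tau$ be the polyhedron of real $1$-cocycles $\alpha$ on $\T$ such that $\alpha(e)=0$ if the ends of the edge $e$ have the same colour, and $|\alpha(e)|\le1$ if they have opposite colours. There is no condition if an end is uncoloured. Put
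\[
Z_\tau:=\{[\alpha]/2:\alpha\in P_\tau\}\subset H^1(\T;\R)=\R^2.
\]
By (3), $2|z\cdot w_k|\le N_{v,k}$ for $z\in Z_\tau$ and $v\in\tau$. So $Z_\tau$ is a compact, origin-symmetric, possibly degenerate convex polygon. We have $P_{-\tau}=P_\tau$, and $P_\tau\subset P_{\tau'}$ if $\tau'\subset\tau$.

Let $\chi$ be a $\{0,1\}$-valued function on the vertices of $\T$ that is $0$ where $c_\tau=1$ and $1$ where $c_\tau=-1$. In the variable $\psi=(\alpha-d\chi)/2$, the polyhedron $P_\tau$ consists of the circulations in the dual graph subject to integer bounds. By total unimodularity each of its nonempty faces contains an integer $\psi$. In particular the vertices of $Z_\tau$ lie in $\Z^2$.

For each polygon $Z$ that occurs, fix a vertex $z$ of $Z$ and an integer cocycle $\zeta$ of class $z$. Let $Z_\tau=Z$, and let $F_\tau$ be the face of $P_\tau$ on which $[\alpha]=2z$. Call an edge $e$ \emph{rigid} if $\alpha(e)$ is the same for all $\alpha\in F_\tau$. Both ends of a rigid edge are coloured, since we may add to $\alpha$ the coboundary of an uncoloured vertex.

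Let $\beta$ be a cocycle that vanishes on the rigid edges. If $\alpha$ is in the relative interior of $F_\tau$, then $\alpha\pm t\beta\in P_\tau$ for small $t$. As $z$ is a vertex, $[\beta]=0$. It follows that $H^1(\T;\R)$ injects into the cohomology of the graph of rigid edges, so this graph carries $H_1(\T;\R)$. Cycles with independent classes intersect. Therefore exactly one component $\Gamma_\tau$ of the graph carries two independent classes.

Let $H_\tau$ be the set of integer functions $h$ on the vertices of $\Gamma_\tau$ which are even where $c_\tau=1$, odd where $c_\tau=-1$, and satisfy $dh=\alpha-2\zeta$ on $\Gamma_\tau$ for $\alpha\in F_\tau$. This set is nonempty. Indeed, take $\alpha\in F_\tau$ with $\psi$ integral, write $\psi-\zeta=dg$ with $g$ integral, and put $h=\chi+2g$. Any two elements of $H_\tau$ differ by an even constant, and $H_{-\tau}=H_\tau+1$. If $\tau'\subset\tau$ and $Z_{\tau'}=Z_\tau$, then $F_\tau\subset F_{\tau'}$. Hence $\Gamma_{\tau'}\subset\Gamma_\tau$, and restriction maps $H_\tau$ onto $H_{\tau'}$.

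Let $K_Z$ be the full subcomplex of the barycentric subdivision spanned by the barycentres $b_\tau$ with $Z_\tau=Z$. For $t=\sum_it_ib_{\tau_i}\in K_Z$ with $\tau_0\subset\dots\subset\tau_l$, choose $h\in H_{\tau_l}$ and set
\[
\theta(t):=\sum_it_i\cdot\big(\text{mean of $h$ over the vertices of }\Gamma_{\tau_i}\big)\in\R/2\Z .
\]
This is well defined and continuous, and $\theta(-t)=\theta(t)+1$. Thus $e^{i\pi\theta}$ is odd and $\gamma(K_Z)\le2$.

The number $r(\tau)=\#(Z_\tau\cap\Z^2)$ is odd and at most $q$. Nested lattice polygons with the same number of lattice points are equal. So the barycentres with a given value of $r$ span a disjoint union of complexes $K_Z$, which has genus at most $2$. There are at most $(q+1)/2$ values of $r$, and \eqref{eq:join} finishes the proof.
\end{proof}

\section{A Crofton inequality for planar continua}\label{sec:crofton}

Let $\widetilde S\subset\R^2$ be the unit grid. A function $a$ on a $\Z^2$-invariant set has \emph{period} $\eta\in\R^2$ if $a(x+n)=a(x)+\eta\cdot n$ for all $n\in\Z^2$.

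\begin{proposition}\label{prop:crofton}
For every norm $\|\cdot\|$ and $\eps\in(0,1/2)$ there is $N\in\mathbb N$ with the following property. Let $\widetilde E\supset\widetilde S$ be a closed $\Z^2$-invariant subset of $\R^2$, and let $\rho$ be an invariant geodesic metric on $\widetilde E$ inducing its topology. Suppose that $\rho(0,n)\ge\|n\|$ for $n\in\Z^2$ and $\rho(0,e_i)\le\|e_i\|$ for $i=1,2$. Then there are functions $a_1,\dots,a_m$ on $\widetilde E$, $m\le N$, with periods $\eta_k\in\frac1N\Z^2\setminus\{0\}$, such that
\begin{align}
\sum_k|a_k(x)-a_k(y)|&\le(1+\eps)\rho(x,y),&&x,y\in\widetilde E,\label{eq:lip}\\
\sum_k|\eta_k\cdot v|&\ge(1-\eps)\|v\|,&&v\in\R^2.\label{eq:periods}
\end{align}
\end{proposition}

\begin{proof}
The metric $\rho$ has a stable norm $|\cdot|_E$, for which $\rho(x,y)=|x-y|_E+o(|x-y|)$ uniformly as $|x-y|\to\infty$; see \cite[Section~8.5]{BBI}. By assumption
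\[
\|v\|\le|v|_E\le\|e_1\||v_1|+\|e_2\||v_2|.
\]
Choose distinct points $v_1,\dots,v_m$, in cyclic order on the unit circle of $|\cdot|_E$, at which this norm is differentiable. Let $\xi_k$ be its gradient at $-v_k$. If the points are dense enough, then $\max_k\xi_k\cdot v\ge(1-\eps/4)|v|_E$ for all $v$. We can achieve this with $m$ depending only on $\eps$ and $\|\cdot\|$. Indices are read modulo $m$.

Let $\theta>0$ be small and then $R$ large. Choose $q_k\in\Z^2$ within distance $1$ of $Rv_k$, and put $f_k=\rho(q_k,\cdot)$. We claim that for $x,y\in\widetilde E\cap[-2\theta R,2\theta R]^2$ the increments $\Delta_k=f_k(y)-f_k(x)$ satisfy
\begin{equation}\label{eq:unimodal}
\sum_k|\Delta_k-\Delta_{k+1}|\le4\rho(x,y).
\end{equation}
The rays $r_j=q_j+[0,\infty)v_j$ are disjoint. A geodesic from $x$ or $y$ to $q_k$ has length at most $(1+C\theta)R$. A curve with the same ends that meets $r_j$, $j\neq k$, has length at least $(1+c-C\theta)R$, where $c>0$ does not depend on $\theta$ or $R$. So the geodesic avoids these rays.

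Now let $i<j<k<l$. Join $x$ to $q_i,q_k$ and $y$ to $q_j,q_l$ by geodesics, and continue along the rays. By planarity one of the two geodesics from $x$ meets one of the two from $y$. If, say, the geodesics to $q_i$ and $q_j$ meet at $w$, the triangle inequality gives
\[
\Delta_i\le\rho(y,w)-\rho(x,w)\le\Delta_j .
\]
Hence $\min(\Delta_i,\Delta_k)\le\max(\Delta_j,\Delta_l)$. Exchanging $x$ and $y$ gives $\max(\Delta_i,\Delta_k)\ge\min(\Delta_j,\Delta_l)$. Thus the cyclic sequence $(\Delta_k)$ crosses almost every level at most twice. Since $|\Delta_k|\le\rho(x,y)$, this proves \eqref{eq:unimodal}.

Let $F_k^R(x)$ be the mean of $f_k(x+n)-f_k(n)$ over $n\in\Z^2\cap[-\theta R,\theta R]^2$. Along a sequence $R\to\infty$ these $1$-Lipschitz functions converge locally uniformly to functions $F_k$. By convexity the increments of the $F_k$ satisfy \eqref{eq:unimodal} for all $x,y\in\widetilde E$. The mean defining $F_k^R(x+e_i)-F_k^R(x)$ telescopes along rows or columns. By the asymptotics of $\rho$ it converges to the mean of $\partial_i|\cdot-v_k|_E$ over $[-\theta,\theta]^2$. So $F_k$ has a period $\xi_k^\theta$, and $\xi_k^\theta\to\xi_k$ as $\theta\to0$.

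Put $a_k=(F_k-F_{k+1})/4$. These functions satisfy \eqref{eq:lip} with constant $1$. For small $\theta$ their periods satisfy
\[
\sum_k|\eta_k\cdot v|\ge\tfrac12\Big(\max_k\xi_k^\theta\cdot v-\min_k\xi_k^\theta\cdot v\Big)\ge(1-\eps/2)\|v\| .
\]
It remains to make the periods rational. For $\xi\in\R^2$ with dual norm $\|\xi\|_*$, the function $x\mapsto\inf_{n\in\Z^2}\big(\xi\cdot n+\|\xi\|_*\rho(n,x)\big)$ is finite, is $\|\xi\|_*$-Lipschitz and has period $\xi$. Adding such functions with $|\xi|\le2/N$, we move each $\eta_k$ into $\frac1N\Z^2\setminus\{0\}$. The resulting error in both inequalities is at most $Cm/N$.
\end{proof}

\section{The lower bound}\label{sec:lower}

\subsection{Almost flat discs}
For a parallelogram $Q$ in a chart of $M$, let $kQ$ be its concentric dilate. The maps $\Theta$ below are controlled only on the boundary of a disc. This is all that the proof needs.

\begin{lemma}\label{lem:discs}
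Let $\eps>0$. There are finitely many disjoint closed discs $D\subset X$, each with a norm $\|\cdot\|$ on $\R^2$ and a continuous map $\Theta:D\to[0,1]^2$, such that the following hold.
\begin{itemize}
\item[(1)] The numbers $A_D:=|B^*|/\pi$ satisfy $\sum_DA_D\ge\Area(u)-\eps$.
\item[(2)] $\Theta$ maps $\partial D$ onto the boundary of the square and is a homeomorphism of the interiors.
\item[(3)] If a continuum $\Gamma\subset D$ contains $x,x'\in\partial D$, then $\|\Theta(x)-\Theta(x')\|\le\diam\Gamma$.
\item[(4)] There are a parallelogram $Q$ in a chart and a closed disc $D^+\subset X$ with $D\cap u(M\setminus2Q)=\varnothing$ and $u(3Q)\subset D^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. Let $z$ be a Lebesgue point of $|s|$ and of $|B_z^*|$ at which $s_z$ is a norm and \eqref{eq:apmd} holds. Consider small parallelograms $Q$ centred at $z$ whose sides are parallel to an Auerbach basis of $s_z$ and have equal $s_z$-length. After an affine change of coordinates and a rescaling of the metric of $X$, we have $Q=[0,1]^2$, and $\|\cdot\|:=s_z$ satisfies
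\[
\|e_1\|=\|e_2\|=1,\qquad\|v\|\ge\max(|v_1|,|v_2|).
\]
We claim that if $Q$ is small enough, every continuum $\Gamma\subset X$ containing $u(y)$ and $u(y')$, with $y,y'\in3Q$, satisfies
\begin{equation}\label{eq:diam}
\diam\Gamma\ge\|y-y'\|-\delta/2 .
\end{equation}
Fix a mesh $t\ll\delta$. For small $Q$, most translates of $G_t$ have all their vertices in $4Q$ in the set $G$ of \eqref{eq:apmd}, and all their edges in $4Q$ have images of length at most $2t$. If $y,y'$ lie in no common cell, the continuum $u^{-1}(\Gamma)$ meets the boundaries of their cells. So $\Gamma$ passes within distance $Ct$ of the images of grid vertices near $y$ and near $y'$, and \eqref{eq:apmd} gives \eqref{eq:diam}.

By Vitali's theorem, finitely many disjoint such parallelograms carry all but $\delta$ of $\Area(u)$. We may also require that on each of them the constant norm $s_z$ has at least $1-\delta$ times the Holmes--Thompson area of $s$, and that $u(3Q)$ lies in a closed disc. Choose a homeomorphism $h:M\to X$ close to $u$ and put $D=h(Q)$. By \eqref{eq:diam}, the fibres of $u$ that meet $Q$ stay in the interior of $2Q$. So (4) holds if $h$ is close enough to $u$.

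Identify $D$ with $Q$ by $h$. Let $d^*(y,y')$ be the infimum of the diameters of continua in $X$ containing $y,y'\in D$. Since $X$ is uniformly locally connected, $d^*$ is a continuous metric, and $d^*(y,y')\ge\|y-y'\|-\delta$ if $h$ is close enough to $u$. The function $\psi(y)=\inf_{y'\in Q}(y_1'+d^*(y,y'))$ is $1$-Lipschitz for $d^*$ and satisfies $y_1-\delta\le\psi(y)\le y_1$.

For $x$ on the bottom side of $Q$, let $b(x)$ be the infimum of $\max_\Lambda\psi$ over all continua $\Lambda\subset Q$ that meet the top side and the segment $[x_1,1]\times\{0\}$. Then $b$ is nondecreasing and $x_1-\delta\le b(x)\le x_1$. Suppose a continuum $\Gamma\subset Q$ contains $x$ and a point $x'$ further right on the bottom side. A competitor $\Lambda$ for $x$ either competes for $x'$ or meets $\Gamma$, and in the latter case $\Lambda\cup\Gamma$ competes for $x'$. Hence $0\le b(x')-b(x)\le\diam\Gamma$.

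Reparametrize the other three sides in the same way, and then project coordinatewise to $Q'=[2\delta,1-2\delta]^2$. We obtain a continuous monotone map $\beta:\partial Q\to\partial Q'$ of degree one, within $C\delta$ of the identity. We claim that
\[
\|\beta(x)-\beta(x')\|\le(1+C\delta)\diam\Gamma
\]
whenever a continuum $\Gamma\subset Q$ contains $x,x'\in\partial Q$. We have shown this for points on the same side. For opposite sides it follows from $\|x-x'\|\ge1$.

For adjacent sides we may assume $x=(a,0)$ and $x'=(0,a')$. Then $\beta(x)-\beta(x')=(\bar a,-\bar a')$ with $0\le\bar a\le(a-\delta)^+$ and $0\le\bar a'\le(a'-\delta)^+$. If this vector is nonzero, the Auerbach normalization provides a norming functional $\xi$ with $\xi_1\ge0\ge\xi_2$ and $|\xi_1|+|\xi_2|\ge1$, whose entries vanish where those of the vector do. Evaluating $\xi$ on $x-x'$ gives $\|\beta(x)-\beta(x')\|\le\|x-x'\|-\delta\le\diam\Gamma$.

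A monotone circle map of degree one extends to a map of discs that is a homeomorphism of the interiors. Extend $\beta$ in this way and dilate $Q'$ to the unit square to get $\Theta$. Then (3) holds for the norm $(1-C\delta)\|\cdot\|$. Undoing the rescaling and taking $\delta$ small gives (1).
\end{proof}

\subsection{Test loops}

\begin{proposition}\label{prop:local}
Let $D$ be a disc from Lemma~\ref{lem:discs} and $\eps\in(0,1/2)$. For every $\Delta\in\mathbb N$ there is $\eta>0$ with the following property. Let $K$ be a symmetric complex with vertex degrees at most $\Delta$. For each vertex $v$ let $A_v\subset X$ be a Borel set with
\[
A_{-v}=X\setminus A_v,\qquad\Ha^1(\partial A_v)<\infty,\qquad\Ha^1(D\cap\partial A_v)\le\ell,
\]
and suppose that $\Ha^2(A_v\triangle A_{v'})\le\eta$ for adjacent vertices. Then
\[
\gamma(K)\le(1+C\eps)\frac{\ell^2}{\pi A_D}+C_D(\ell+1).
\]
Here $C$ is absolute, and $C_D$ depends on $D$ and $\eps$ but not on $\Delta$, $K$ or $\ell$.
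\end{proposition}

\begin{proof}
\emph{Step 1: a grid.} For adjacent $v,v'$ the set $F=(A_v\triangle A_{v'})\cup\partial A_v\cup\partial A_{v'}$ is closed and has measure at most $\eta$. By Theorem~\ref{thm:NR}(3), $u^{-1}(F)$ has a neighbourhood on which $\int|s|^2\le C_D\eta$.

Consider the closed squares $q\subset3Q$ of a grid of small mesh $t$ with good edges. Their images cover $D$. Let $\ell_q$ be the length of the curve $u|_{\partial q}$, so that $\ell_q^2\le4t\int_{\partial q}|s|^2$. Call $q$ \emph{bad} for $v,v'$ if $u(q)$ meets $F$. There are only finitely many pairs, so by \eqref{eq:grid} we find arbitrarily fine grids such that
\begin{equation}\label{eq:bad}
\sum_{q\text{ bad for }v,v'}\ell_q^2\le C_D\eta\qquad\text{for all adjacent }v,v'.
\end{equation}
Applying \eqref{eq:grid} also to $|s|^2\chi_{\{|s|>\Lambda\}}$ with $\Lambda$ large, we can make $\max_q\ell_q$ arbitrarily small. Let $\mathcal G$ be the continuum $\bigcup_qu(\partial q)$.

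\smallskip
\emph{Step 2: colours.} Let $E_v$ be the union of those components of $D^+\cap\partial A_v$ that meet $\mathcal G$. It is compact. If a closed subset of the disc $D^+$ separates two points, then one of its components does. A component that separates two points of $\mathcal G$ meets $\mathcal G$. Consequently, for each component $U$ of $D^+\setminus E_v$, the set $U\cap\mathcal G$ lies entirely in $A_v$ or entirely outside it.

Put $c_v=1$ or $c_v=-1$ on $U$ accordingly. If $U\cap\mathcal G$ is empty, choose the sign arbitrarily subject to $c_{-v}=-c_v$. If $q$ is not bad for $v,v'$, then $c_v=c_{v'}$ on the continuum $u(q)$.

\smallskip
\emph{Step 3: passing to the torus.} The set $E=\mathcal G\cup\bigcup_vE_v$ is a continuum of finite length and is not contained in $D$. Let $\widetilde E$ be the union of $\widetilde S$ and the integer translates of $\Theta(E\cap D)$. Define $\rho(x,y)$ as the least cost, in the sense of an infimum, of a finite chain from $x$ to $y$ made of two kinds of pieces:
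\begin{itemize}
\item segments in $\widetilde S$, which cost their $\|\cdot\|$-length;
\item translates of curves $\Theta\circ\sigma$ with $\sigma$ in $E\cap D$, which cost the length of $\sigma$ in $X$.
\end{itemize}
Pieces that meet inside an open square can be concatenated. So Lemma~\ref{lem:discs}(3) gives $\rho(x,y)\ge\|x-y\|$ on $\widetilde S$. A chain that leaves a neighbourhood of a point in an open square has a definite cost. Hence $\rho$ is a length metric.

It is also continuous. If $y_j\to y$ in $E\cap D$, we join $y_j$ to $y$ by short curves in $E$. If such a curve leaves $D$, we stop it on $\partial D$ and continue along $\widetilde S$. By compactness $\rho$ induces the topology of $\widetilde E$ and is geodesic.

Proposition~\ref{prop:crofton} now gives functions $a_k$ with periods $\eta_k$. Write $\eta_k^\perp=n_kw_k$ with $w_k\in\Z^2$ primitive and $n_k\ge1/N$. Extend $a_k$ continuously to $\R^2$ with the same period. It descends to a map $\bar a_k:\T\to\R/n_k\Z$.

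Let $S$ and $\widehat E$ be the images of $\widetilde S$ and $\widetilde E$ in $\T$. We regard $\Theta$ as a map into $\T$ and put $\widehat E_v=S\cup\Theta(E_v\cap D)$. Via $\Theta$, the function $c_v$ is defined and locally constant on $\T\setminus\widehat E_v$.

Let $N_{v,k}(c)=\#(\widehat E_v\cap\bar a_k^{-1}(c))$. Parametrize $E$ by a Lipschitz curve, and restrict it to a Borel set of parameters that is mapped bijectively onto $E_v\cap\operatorname{int}D$. The one-dimensional area formula and \eqref{eq:lip}, applied to this curve and to $S$, give
\begin{equation}\label{eq:crofton}
\sum_k\int_0^{n_k}N_{v,k}(c)\,dc\le(1+\eps)(\ell+C_D).
\end{equation}

\smallskip
\emph{Step 4: choice of levels.} Put $Y_q=\Theta(u(q)\cap D)$. These sets have uniformly small diameter, and $\partial Y_q\subset\widehat E$. For adjacent $v,v'$ and $k\ne l$ consider the compact set
\[
\mathcal B=(\bar a_k,\bar a_l)(\widehat E)\ \cup\bigcup_{q\text{ bad for }v,v'}\bar a_k(\partial Y_q)\times\bar a_l(\partial Y_q).
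\]
We claim that $\mathcal B$ has area at most $C_D\eta$. The first part is a null set. If $u(q)\subset\operatorname{int}D$, then $a_k$ and $a_l$ oscillate by at most $2\ell_q$ on $\partial Y_q$. By \eqref{eq:bad} these squares contribute at most $C_D\eta$.

If $u(q)$ meets $\partial D$, so does $u(\partial q)$. Every point of $\partial Y_q$ is then within $\rho$-distance $\ell_q$ of the small set $S\cap Y_q$. So all these squares contribute a subset of a small neighbourhood of $(\bar a_k,\bar a_l)(S)$, a union of two curves of length at most $C_D$. Its area is less than $\eta$ if the grid is fine enough. This proves the claim.

For each pair $\{v,-v\}$, independently, choose levels $c_{v,k}\in\R/n_k\Z$ uniformly at random, conditioned on the event
\begin{equation}\label{eq:event}
\sum_kn_kN_{v,k}(c_{v,k})\le(1+\eps)^2(\ell+C_D)=:\ell'.
\end{equation}
By \eqref{eq:crofton} this event has probability at least $\eps/2$. Almost surely, no two of the level sets $\bar a_k^{-1}(c_{v,k})$ meet on $\widehat E$, and those with the same $k$ are disjoint.

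For adjacent $v,v'$, the probability that $(c_{v,k},c_{v',l})\in\mathcal B$ for some $k\neq l$ is at most $C_D\eta$. Each such event is independent of all but $2\Delta$ of the others. For $\eta$ small in terms of $\Delta$ and $C_D$, the Lov\'asz local lemma \cite[Chapter~5]{AS} provides levels for which none of these events occurs. We fix such levels and write $N_{v,k}=N_{v,k}(c_{v,k})$.

\smallskip
\emph{Step 5: the loops.} Fix $v$ and $k$, and let $L=\bar a_k^{-1}(c_{v,k})$. Put small disjoint discs around the $N_{v,k}$ points of $L\cap\widehat E_v$. Let $W$ be the union of these discs with a thin neighbourhood of the rest of $L$ that avoids $\widehat E_v$.

A regular level set of a piecewise linear approximation of $\bar a_k$ contains an essential simple closed polygonal curve in $W$. Every such curve in $W$ has class $\pm w_k$, since $\bar a_k|_W$ is not surjective. Among them choose one, $\sigma_{v,k}$, that meets the discs in the least number of arcs. It meets each disc in at most one arc. Otherwise we could join two arcs inside that disc, and one of the two resulting cycles would be essential and have fewer arcs.

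Colour $\sigma_{v,k}$ by $c_v$ outside the discs, and continue the incoming colour across each disc. This gives at most $N_{v,k}$ sign changes. We make the same choices for $v$ and $-v$.

Take all discs and neighbourhoods small enough. Then no loop enters the discs of another loop. Moreover, two loops of adjacent vertices do not both meet $\partial Y_q$ for a bad square $q$ unless they have the same index $k$, in which case they are disjoint. An essential loop that meets $Y_q$ meets $\partial Y_q$. So loops of adjacent vertices intersect only where their colours agree, and Proposition~\ref{prop:loops} applies.

It remains to count lattice points in $Z=\{z:2|z\cdot w_k|\le N_{v,k}\text{ for all }k\}$. By \eqref{eq:periods} the zonogon $Y=\sum_k[-\eta_k,\eta_k]$ contains $(1-\eps)B^*$. By \eqref{eq:event} the mixed area satisfies
\[
V(Z,Y)=2\sum_k\max_{z\in Z}z\cdot\eta_k^\perp\le\sum_kn_kN_{v,k}\le\ell'.
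\]
Minkowski's inequality gives $|Z|\le\ell'^2/|Y|$, and the perimeter of $Z$ is at most $C_D\ell'$. The number of lattice points in a planar convex set is at most its area plus half its perimeter plus one. Since $|Y|\ge(1-\eps)^2\pi A_D$, the proposition follows.
\end{proof}

\subsection{Proof of the lower bound}
We may assume $\Area(u)>0$. Fix a small $\eps>0$, take the discs of Lemma~\ref{lem:discs}, and put $A=\sum_DA_D$. Let $\Phi:K\to\mathcal S(X)$ be a $p$-sweepout with $\sup\Len(\Phi)<\ell$.

Let $\Delta$ bound the degrees in arbitrarily fine subdivisions of $K$, and let $\eta$ be given by Proposition~\ref{prop:local} for all the discs. Subdivide $K$ so finely that the values of $\Phi$ at adjacent vertices are $\eta/3$-close. Choose sets $A_v$ within $\eta/3$ of $\Phi(v)$, with $\Ha^1(\partial A_v)<\ell$ and $A_{-v}=X\setminus A_v$.

The discs are disjoint. So every vertex lies in one of the full subcomplexes $K_D$ spanned by the vertices with $\Ha^1(D\cap\partial A_v)\le\ell A_D/A$. By \eqref{eq:join} and Proposition~\ref{prop:local},
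\[
p+1\le\sum_D\gamma(K_D)\le(1+C\eps)\frac{\ell^2}{\pi A}+C_\eps(\ell+1),
\]
where $C_\eps$ does not depend on $p$. Letting $p\to\infty$ and then $\eps\to0$ gives $\liminf\omega_p(X)^2/p\ge\pi\Area(u)$.\qed

\section{The upper bound}\label{sec:upper}

Cut $M$ along finitely many good circles into finitely many open sets, each relatively compact in a chart. Place these disjointly in the plane, as an open set $\Omega$ with closure in $(0,1)^2$. Extend $s$ by zero outside $\Omega$. For $B\subset\R^2$ put $B^u=u(B\cap\Omega)$.

By Theorem~\ref{thm:NR}(2), $\nu(B)=\Ha^2(B^u)$ is a finite measure without atoms. The map $B\mapsto B^u$ is continuous for convergence in $\nu$-measure and respects complements up to null sets.

Suppose $\Omega\cap\partial B$ is contained in a finite union $W$ of good arcs. Let $W^*\subset M$ be the union of $W\cap\Omega$ and the cutting circles. Since the fibres of $u$ are connected, the boundary of $B^u\setminus u(W^*)$ lies in the null set $u(W^*)$. Therefore
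\begin{equation}\label{eq:len}
\Len(B^u)\le\int_Ws+C_0,
\end{equation}
where $\int_Ws$ is the $s$-length of $W$ and $C_0$ is fixed.

\subsection{Ordering a square}

\begin{lemma}\label{lem:order}
Let $b$ be an open square and $\mu\ge|s|^2dx$ a nonzero finite measure on $b$ without atoms. There is a measurable function $\tau:b\to[0,1]$ with $\mu$-null level sets and the following property. Suppose $[0,1]$ is divided into intervals by $k$ points. Then for every $\eps>0$ there is a finite union $W$ of good arcs with
\[
\int_Ws\le C\sqrt{k\,\mu(b)}
\]
which divides $b$ into finitely many open pieces. Apart from pieces of total measure less than $\eps$, each piece is mapped by $\tau$, up to a null set, into one of the intervals.
\end{lemma}

\begin{proof}
Let $V\subset b$ be open with $\mu(V)>0$, and let $c>0$ be a small absolute constant. Choose a disc of almost minimal radius $r$ containing at least the fraction $c$ of $\mu|_V$. The concentric disc of radius $2r$ is covered by boundedly many discs of radius $r/2$. So it contains at most the fraction $1-c$. By Fubini's theorem and the Cauchy--Schwarz inequality, there is a good $\mu$-null circle between the two whose part in $V$ has $s$-length at most $C\sqrt{\mu(V)}$. It cuts $V$ into two open sets, each of measure at most $(1-c)\mu(V)$.

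Starting with $b$, this produces a binary tree of open sets. Assign $[0,1]$ to $b$, and divide the interval of each set between its two children in proportion to $\mu$. The nested intervals define $\tau$ almost everywhere, and $\tau_*\mu$ is a multiple of Lebesgue measure.

Let $W$ consist of the cuts of those sets, up to a large generation, whose interval contains one of the $k$ points in its interior. The sets $V$ with
\[
(1-c)^{i+1}<\mu(V)/\mu(b)\le(1-c)^i
\]
are pairwise disjoint, so at most $\min\{k,(1-c)^{-i-1}\}$ of them are cut. Hence
\[
\int_Ws\le C\sqrt{\mu(b)}\sum_{i\ge0}(1-c)^{i/2}\min\{k,(1-c)^{-i-1}\}\le C\sqrt{k\,\mu(b)}.
\]
The exceptional pieces are at most $k$ sets of the last generation.
\end{proof}

\subsection{Trigonometric polynomials}
Fix $\eps\in(0,1)$. We shall choose, in this order, an integer $N$, numbers $\Lambda$ and $\delta$, and a dyadic level $n$. Then we let $p\to\infty$. Terms $O(1)$ may depend on everything but $p$.

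For a dyadic square $Q$ of side $a=2^{-n}$, let $\bar s_Q$ be the mean of $s$ over $Q$. Choose a norm
\[
s_Q(v)=\sum_in_i|\det(w_i,v)|,\qquad n_i>0,\quad w_i\in\Z^2\text{ primitive},
\]
lying between $\bar s_Q+\eps(|\bar s_Q|+1)|\cdot|$ and $\bar s_Q+2\eps(|\bar s_Q|+1)|\cdot|$. This is possible because such norms are dense among planar norms. Its dual ball is the zonogon $B_Q^*=\sum_in_i[-w_i^\perp,w_i^\perp]$, and
\begin{equation}\label{eq:zon}
|B^*_Q|=2\sum_in_is_Q(w_i),\qquad|s_Q|^2\le C|B_Q^*|/\eps .
\end{equation}
Let $s_0=s_Q$ on $Q$. The dyadic means converge to $s$ in $L^2$. So $s\le s_0+f_n|\cdot|$ with $f_n\ge0$ and $\|f_n\|_{L^1}\to0$, and for large $n$
\begin{equation}\label{eq:total}
\sum_Qa^2|B_Q^*|\le\pi\Area(u)+C\eps .
\end{equation}
From here on $C$ may depend on $\|s\|_{L^2}$.

Order the real trigonometric monomials of period $a$ by the dual norm of their integer frequency. Let $V_{Q,k}$ be the span of the first $k+1$. Its frequencies lie in $\lambda B_Q^*$, where $\lambda\le\sqrt{k/|B_Q^*|}+O(1)$. Let $0\ne g\in V_{Q,k}$. On almost every closed line of class $w_i$ in the torus obtained from $Q$, the function $g$ has at most $2\lambda s_Q(w_i)$ zeros, counted with multiplicity. By Crofton's formula and \eqref{eq:zon}, the zero set of $g$ in $Q$, counted with multiplicity, has $s_Q$-length at most
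\begin{equation}\label{eq:nodal}
a\sum_i2\lambda n_is_Q(w_i)=a\lambda|B_Q^*| .
\end{equation}

Now take a grid of mesh $R=\delta/\sqrt p$, and call its squares that meet $\Omega$ \emph{blocks}. Divide each side of a block into $N$ equal \emph{edges}. Let $J$ be the set of all edges and $y_j$ the midpoint of $j\in J$. A \emph{chord} is a segment joining two division points of the same block, possibly along a side. After a suitable translation of the grid, all chords are good, none lies along a dyadic line, and
\begin{equation}\label{eq:chords}
\int_{\text{all chords}}f\,d\Ha^1\le C_N\frac{\sqrt p}{\delta}\|f\|_{L^1},\qquad f=f_n+(|s|-\Lambda)^+ .
\end{equation}

Let $b$ be a block and $\sigma$ an assignment of signs to its edges. The \emph{cost} of a set $B\subset b$ is the $s_0$-length of its boundary inside $b$, plus the $s_0$-length of the part of $\partial b$ where the trace of $2\chi_B-1$ differs from $\sigma$. Let $B_{b,\sigma}$ have least cost among the sets bounded by chords. We choose these sets so that $B_{b,-\sigma}$ is the complement of $B_{b,\sigma}$ in $b$.

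If $b$ lies in one square $Q$, then $B_{b,\sigma}$ also has least cost among all sets with piecewise analytic boundary. Indeed, the curves counted in the cost form a mod $2$ chain whose boundary consists of the sign changes of $\sigma$. They contain paths pairing these points, and we may replace the paths by chords.

Call $g=(g_Q)$ \emph{admissible} if $g_Q$ lies in the unit sphere of $V_{Q,k_Q}$ and $\sum_Qk_Q\le p$. We view $g$ as a function on the unit square.

\begin{lemma}\label{lem:cost}
Let $N\ge\eps^{-2}$. Let $g$ be admissible, and let $\sigma\in\{\pm1\}^J$ satisfy $\sigma_j=\sgn g(y_j)$ whenever $g(y_j)\ne0$. Then the total cost of the sets $B_{b,\sigma}$ is at most
\[
(1+C\eps)\sqrt{p\,(\pi\Area(u)+C\eps)}+O(1).
\]
\end{lemma}

\begin{proof}
There are $O(1/R)$ blocks not contained in a single $Q$, and together they cost $O(1)$. In the blocks contained in $Q$ we compare with $\{g_Q>0\}$. An edge on which $g_Q$ has no zero contributes nothing.

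An edge on which $g_Q$ vanishes identically is charged once by its two blocks together if $g_Q$ changes sign across it, and at most twice otherwise. This is at most its multiplicity in the zero set. So these edges and the boundaries inside the blocks are accounted for by \eqref{eq:nodal}.

Each of the $Ca/R$ grid lines through $Q$ on which $g_Q$ does not vanish identically contains at most $2\lambda|s_Q|$ zeros. The edges containing these zeros contribute at most
\[
C\,\frac aR\cdot\lambda|s_Q|\cdot\frac{|s_Q|R}{N}\le C\eps\,a\lambda|B_Q^*|,
\]
by \eqref{eq:zon}. Thus $Q$ contributes at most $(1+C\eps)a\sqrt{k_Q|B_Q^*|}+O(1)$. Summing with the Cauchy--Schwarz inequality and \eqref{eq:total} proves the lemma.
\end{proof}

\subsection{Proof of the upper bound}
Let $\mathcal P$ be the unit sphere of the real polynomials in one variable $x$ of degree at most $p+1$. Give it the cell structure in which the polynomials of exact degree $k$ form two open $k$-cells, with $0$-cells $\pm1$. For admissible $g$, let $\mathcal C(g)\subset\mathcal P^J$ be the subcomplex on which $P_j=\sgn g(y_j)$ whenever $g(y_j)\ne0$. Put $\mathcal K=\bigcup_g\mathcal C(g)$.

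We claim that there is an odd map $t\mapsto(P_j^t)$ from $S^p$ to the $p$-skeleton of $\mathcal K$. Give the sphere of $V_{Q,p}$ the analogous cell structure. The admissible $g$ form the $p$-skeleton of the product of these spheres. Equivariant cellular approximation of the diagonal gives an odd map $t\mapsto g_t$ from $S^p$ to this skeleton.

Regard $t\in S^p$ as a polynomial $t(x)$ of degree at most $p$, and normalize the nonzero polynomials
\[
g_t(y_j)+\big(\eta-|g_t(y_j)|\big)^+\,x\,t(x),\qquad j\in J.
\]
This is an odd map $S^p\to\mathcal P^J$. For small $\eta>0$ it sends a neighbourhood of a given point $t_0$ into $\mathcal C(g_{t_0})$. By compactness it takes values in $\mathcal K$ for small $\eta$. A second cellular approximation proves the claim. In particular $\sum_j\deg P_j^t\le p$.

Let $\mu=(|s|^2+1)\,dx+\kappa\nu$, where $\kappa>0$ is so small that $\kappa\,\nu(\Omega)\le\eps^2$. Let $\tau_b$ be given by Lemma~\ref{lem:order} for each block. Define $B_t$ by declaring that $y\in b$ belongs to $B_t$ if and only if
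\[
y\in B_{b,\sigma},\qquad\text{where }\sigma=\big(\sgn P_j^t(\tau_b(y))\big)_{j\subset\partial b}.
\]
The level sets of $\tau_b$ are null. So $t\mapsto B_t^u$ is continuous, and it is a $p$-sweepout.

Fix $t$, and choose an admissible $g$ with $(P_j^t)\in\mathcal C(g)$. Put $k_b=\sum_{j\subset\partial b}\deg P_j^t$, and call $b$ \emph{active} if $k_b>0$. Then $\sum_bk_b\le2p$. On the other blocks $B_t$ coincides with $B_{b,\sigma}$, for one sign vector $\sigma$ as in Lemma~\ref{lem:cost}.

Apply Lemma~\ref{lem:order} to the roots of the $P_j^t$ in each active block. We see that $B_t$ is a limit in measure of sets whose boundaries in $\Omega$ lie in the union of
\begin{itemize}
\item[(a)] the chords counted in the costs of the inactive blocks;
\item[(b)] all chords of the active blocks;
\item[(c)] the arcs from Lemma~\ref{lem:order} in the active blocks.
\end{itemize}
On (a) we use $s\le s_0+f|\cdot|$ and on (b) we use $|s|\le\Lambda+f$. By \eqref{eq:chords}, their total $s$-length exceeds the bound of Lemma~\ref{lem:cost} by at most
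\[
C_N\sqrt p\,\Big(\Lambda\delta+\frac1{\Lambda\delta}\int_{\{|s|>\Lambda\}}|s|^2+\frac{\|f_n\|_{L^1}}{\delta}\Big).
\]
The active blocks have total area at most $2pR^2=2\delta^2$. The arcs in (c) therefore have $s$-length at most
\[
C\sum_b\sqrt{k_b\,\mu(b)}\le C\sqrt p\,\Big(\eps^2+\sup_{|U|\le2\delta^2}\int_U(|s|^2+1)\Big)^{1/2}.
\]

Take $N\ge\eps^{-2}$ and $\delta=\eps/(C_N\Lambda)$. Then choose $\Lambda$ large, and after that $n$ large, so that both error terms are at most $C\eps\sqrt p$. By \eqref{eq:len} and the lower semicontinuity of $\Len$,
\[
\omega_p(X)\le(1+C\eps)\sqrt{p\,(\pi\Area(u)+C\eps)}+C\eps\sqrt p+O(1).
\]
Letting $p\to\infty$ and then $\eps\to0$ completes the proof of Theorem~\ref{thm:main}.\qed

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
Outside a null set $G_0$, the surface $M$ is a countable union of sets on which $u$ is Lipschitz \cite[Proposition~4.3]{LW17}. Let $J(s)$ denote the Hausdorff Jacobian. By the area formula and Theorem~\ref{thm:NR}(2),
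\[
\int_MJ(s)=\Ha^2(X\setminus u(G_0)).
\]
The map $u$ has property $(N)$ exactly when $u(G_0)$ is a null set.

The area formula and Theorem~\ref{thm:NR}(3) show that $s_z$ is a norm or zero for almost every $z$. As $u$ is not constant, $\Area(u)>0$. By the Blaschke--Santal\'o inequality, $|B_z^*|/\pi\le J(s_z)$, with equality for a norm if and only if it is Euclidean. The first two assertions now follow from Theorem~\ref{thm:main}.

The set $X\setminus u(G_0)$ is countably $2$-rectifiable, and its approximate tangents are the norms $s_z$. If $X$ is a length space, then $u(G_0)$ is purely $2$-unrectifiable by a result of Lytchak and Soultanis \cite[Section~3]{LS}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The energy minimizing parametrizations of regular spheres are quasiconformal homeomorphisms with property $(N)$; see \cite[Section~6.1]{CS}. The first assertion is therefore immediate from Theorem~\ref{thm:main}.

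Suppose that $Z$ has the Sobolev-to-Lipschitz property, and let $f:Y\to Z$ be as in the statement. Let $u_Y,u_Z$ be energy minimizing parametrizations. Both $f\circ u_Y$ and $u_Z$ are Sobolev homeomorphisms onto $Z$ with property $(N)$. By the area formula they have the same Holmes--Thompson area. Theorem~\ref{thm:main} gives
\[
\Area(f\circ u_Y)=\Area(u_Z)=\Area(u_Y).
\]
Now $\apmd(f\circ u_Y)\le\apmd u_Y$, and the right side is a norm or zero almost everywhere. Nested dual balls of equal positive area coincide, so the two seminorms agree almost everywhere. Hence $f$ preserves $\Ha^2$. By \cite[Theorem~1.2]{CS}, the sphere $Z$ is the maximal member of its class and is volume rigid. So $f$ is an isometry.

Conversely, \cite[Theorem~1.2]{CS} provides a regular sphere $\widehat Z$ with the Sobolev-to-Lipschitz property, analytically equivalent to $Z$, and a $1$-Lipschitz homeomorphism $\widehat Z\to Z$. By the first assertion $\omega_p(\widehat Z)/\omega_p(Z)\to1$. If $Z$ has the stated rigidity property, this homeomorphism is an isometry, and $Z$ has the Sobolev-to-Lipschitz property.
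\end{proof}

\end{document}
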